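\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}

\title[Sharp converse theorems for simple supercuspidals]{Exterior power gamma factors for simple supercuspidal representations of $\GL_n$: sharp local converse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
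Over any non-archimedean local field, and for $n\ge5$, we find all supercuspidal representations of $\GL_n$ with the same central character and twisted exterior square gamma factors as a given simple supercuspidal representation. No other generic representation has these invariants, outside one induced family for odd $n$. In large residue characteristic, the higher exterior powers remove all ambiguity exactly when $n$ is not a Fermat prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field $\ff$ has $q$ elements and characteristic $p$. By a theorem of Chai \cite{Chai} and Jacquet--Liu \cite{JL}, an irreducible generic representation of $\GL_n(F)$ is determined by its Rankin--Selberg gamma factors against generic representations of $\GL_r(F)$, $r\le n/2$. Special families need fewer twists. Characters suffice for simple supercuspidal representations \cite{BH14,AL}, and further families are treated in \cite{LS,AHL}.

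A conjecture of Ramakrishnan, recorded in \cite[Conjecture 1.2]{YZ}, replaces these factors by the factors $\gamma(s,\pi,\wedge^j\otimes\mu,\psi)$, where $1\le j\le n/2$ and $\mu$ is a character of $F^*$. Adrian and Stevens \cite{AS} disproved it for supercuspidal representations of $\GL_4(F)$. For simple supercuspidal representations $j=1$ is already enough, so the question is how much is seen by the factors with $j\ge2$. Ye and Zelingher took this up for $j=2$.

Fix a uniformizer $\varpi$. The simple supercuspidal representations with a given tamely ramified central character $\omega$ are parametrized by data $(t,\zeta)$, where $t\in\ff^*$ and $\zeta^n=\omega(t^{-1}\varpi)$. Throughout, we put
\[
m=\lfloor n/2\rfloor,\qquad N=\lfloor (n-1)/2\rfloor,\qquad d=\gcd(N,q-1).
\]
Thus $n-2N$ is $1$ for odd $n$ and $2$ for even $n$.

\begin{thm}[{Ye--Zelingher \cite[Theorem 1.3]{YZ}}]\label{thm:YZ}
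Let $\pi,\pi'$ be simple supercuspidal representations of $\GL_n(F)$ with equal central characters and with data $(t,\zeta)$, $(t',\zeta')$. If $d=1$ and their exterior square gamma factors agree for all unitary tamely ramified twists, then $t'=t$ and $\zeta'=\pm\zeta$, the sign being $+$ for odd $n$.
\end{thm}

Our main theorem drops both the condition $d=1$ and the assumption that $\pi'$ is simple supercuspidal. We define gamma factors through Langlands parameters. Remark \ref{rem:JS} treats the Jacquet--Shalika factors used in \cite{YZ}.

\begin{thm}\label{thm:main}
Let $n\ge5$, and let $\pi$ be a simple supercuspidal representation of $\GL_n(F)$ with central character $\omega$ and data $(t,\zeta)$. Let $\pi'$ be any irreducible generic representation of $\GL_n(F)$ with central character $\omega$. If $n$ is odd, assume that $d^2<q$ or that $\pi'$ is supercuspidal. The following are equivalent.
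\begin{enumerate}
\item $\gamma(s,\pi,\wedge^2\otimes\mu,\psi)=\gamma(s,\pi',\wedge^2\otimes\mu,\psi)$ for all unitary tamely ramified characters $\mu$.
\item The same equality holds for all characters $\mu$.
\item $\pi'\cong\pi''\otimes(\eta\circ\det)$, where $\eta^2=1$ and $\pi''$ is the simple supercuspidal representation with central character $\omega$ and data $(ut,z\zeta)$, for some $u\in\ff^*$ and $z\in\mathbb C^*$ with
\begin{equation}\label{eq:uz}
u^N=1,\qquad z^{\,n-2N}=\omega(u)^{-1}.
\end{equation}
Here $\eta=1$ unless $p=2$ and $n$ is even.
\end{enumerate}
\end{thm}

If $d=1$, then $d^2<q$. So under the arithmetic hypothesis of Theorem \ref{thm:YZ}, $\pi$ is determined among \emph{all} generic representations with central character $\omega$: exactly if $n$ is odd, and up to a quadratic twist, which $\wedge^2$ cannot detect, if $n$ is even. In general exactly $d$ (for odd $n$) or $2d$ (for even $n$) simple supercuspidal representations share the central character and the factors of $\pi$. Hence the condition $d=1$ is necessary in Theorem \ref{thm:YZ}. The extra assumption for odd $n$ serves only to exclude certain representations induced from $\GL_{n-1}\times\GL_1$, and it cannot be omitted (Remark \ref{rem:example}).

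The higher exterior powers remove the remaining ambiguity, including the sign, with one family of exceptions. Let $\varphi$ be Euler's function.

\begin{thm}\label{thm:powers}
Let $n\ge5$ and $p>n^{\varphi(n)}$. Let $\pi$ be as above, and let $\pi'$ be any irreducible generic representation of $\GL_n(F)$ with central character $\omega$. Then
\[
\gamma(s,\pi,\wedge^j\otimes\mu,\psi)=\gamma(s,\pi',\wedge^j\otimes\mu,\psi)
\]
for all $2\le j\le m$ and all unitary tamely ramified $\mu$ if and only if
\begin{enumerate}
\item $\pi'\cong\pi$, or
\item $n$ is a Fermat prime and $\pi'$ is simple supercuspidal with data $(-t,\omega(-1)\zeta)$.
\end{enumerate}
In both cases the equalities hold for all characters $\mu$.
\end{thm}

We do not settle this question for small $p$. However, if $p$ is odd or $n$ is even, the exterior and symmetric squares together determine $\pi$ up to a quadratic twist, with no condition on $q$ (Proposition \ref{prop:sym}).

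The main step is Theorem \ref{thm:gap}. It shows that $N$ is the least positive value of the Swan conductor $\Sw(\wedge^2V)$ on $n$-dimensional representations $V$ of the Weil group, and it lists the $V$ attaining this value. This is in the spirit of Gross and Reeder \cite{GR}, who single out simple wild parameters by the minimality of the adjoint Swan conductor. The proof relies on bounds of Bushnell and Henniart \cite{BH17}. For computations of $\Sw(\wedge^2V)$ with $V$ irreducible, see Anandavardhanan--Mondal \cite{AM}, Henniart--Oi \cite{HO}, and Mieda \cite{Mieda}, who handles Swan conductor one by passing to a close local field. We also use Deligne's theory of close local fields, but apply it to automorphisms of the truncation of $F$ itself. This lets us compare gamma factors without computing them.

Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:swan} contains the computations of Swan conductors, and Section \ref{sec:converse} proves Theorems \ref{thm:main} and \ref{thm:powers}.

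\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}

Let $\oo\supset\pp$ be the valuation ring of $F$ and its maximal ideal, and let $v$ be the normalized valuation. The additive character $\psi$ is trivial on $\pp$ and non-trivial on $\oo$, and Haar measures are self-dual. Let $W_F\supset I\supset P$ be the Weil group and its inertia and wild inertia subgroups. Representations of $W_F$ are complex, finite-dimensional, smooth and semisimple. We call $V$ \emph{tame} if $V^P=V$, and \emph{totally wild} if $V^P=0$.

We identify characters of $W_F$ and $F^*$, with geometric Frobenius elements corresponding to uniformizers. A tame character can be evaluated on $\ff^*=\oo^*/(1+\pp)$. For $z\in\mathbb C^*$, let $\nu_z(x)=z^{v(x)}$.

\subsection{Swan conductors}

Suppose that $I$ acts on $V$ through a finite quotient $G$, with lower ramification groups $G_i$. Then $G_1$ is the image of $P$, and
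\begin{equation}\label{eq:swan}
\Sw V=\sum_{i\ge1}\frac{\codim V^{G_i}}{[G:G_i]}.
\end{equation}
This is an integer for every representation of $G$. The \emph{slope} of an irreducible $V$ is $\Sw V/\dim V$, and the slopes of a general $V$ are those of its constituents. An upper bound for the slopes is preserved by duals and tensor products. If $V,V'$ are irreducible with different slopes, all slopes of $V\otimes V'$ equal the larger one.

For odd $p$, squaring permutes each $G_i$ with $i\ge1$, which gives the known identity (see \cite{AM,HO})
\begin{equation}\label{eq:adams}
\Sw(\Sym^2V)-\Sw(\wedge^2V)=\Sw V\qquad(p\ne2).
\end{equation}
We write $e(V)=\Sw(V\otimes V^\vee)$.

\begin{thm}[Bushnell--Henniart \cite{BH17}]\label{thm:BH}
\leavevmode
\begin{enumerate}
\item If $\Sw V\le\Sw(V\otimes\chi)$ for all characters $\chi$, then $e(V)\ge\frac12\dim V\cdot\Sw V$.
\item If $\dim V=\dim V'$, then $2\Sw(V\otimes V'^\vee)\ge e(V)+e(V')$.
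\item If $V$ is irreducible and its slope has denominator $\delta>1$ in lowest terms, then $e(V)\ge(1-\delta^{-1})\dim V\cdot\Sw V$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are cases of Theorems AS and BS of \cite{BH17}. Part (3) is the last display in the proof of the Lemma in \cite[2.3]{BH17}, which applies because a non-integral slope cannot be lowered by twisting. That display has $[F[\alpha]:F]$ in place of $\delta$, where $-v(\alpha)$ is the slope, and this degree is a multiple of $\delta$. In particular,
\begin{equation}\label{eq:e1}
e(V)\ge\dim V-1\quad\text{if $V$ is irreducible and }\Sw V=1.
\end{equation}

We also use a theorem of Serre \cite{Serre}: over a complete discretely valued field with perfect residue field, the Artin conductor of an orthogonal Galois representation has the same parity as that of its determinant.

\subsection{The twisted gamma factors}

Put $X=q^{-s}$, and write $\gamma(V;X)$ for the Deligne--Langlands factor $\gamma(s,V,\psi)$. Then $\gamma(V\otimes\nu_z;X)=\gamma(V;zX)$. For our $\psi$, the epsilon factor is a monomial of degree $\Sw V-\dim V^I$. So if the $\alpha_i$ are the eigenvalues of Frobenius on $V^I$, then
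\begin{equation}\label{eq:shape}
\gamma(V;X)=C\,X^{\Sw V}\prod_i\frac{1-\alpha_iX}{1-q\alpha_iX},\qquad C\in\mathbb C^*.
\end{equation}
Hence $\gamma(V;X)$ has order $\Sw V$ at $X=0$, and it is a monomial if and only if $V^I=0$.

By the \emph{parameter} of an irreducible generic representation $\pi$ we mean the representation $\sigma$ of $W_F$ underlying its Weil--Deligne parameter. It determines $\pi$, and $\det\sigma$ is the central character. Gamma factors do not depend on the monodromy operator. For $R=\wedge^j$ or $\Sym^j$ we set
\[
\gamma(s,\pi,R\otimes\mu,\psi)=\gamma(R\sigma\otimes\mu;X).
\]
For comparisons with the analytic definitions when $j=2$, see \cite{CST,GL,Rag}.

\begin{thm}[{Deligne--Henniart \cite[Th\'eor\`eme 4.6]{DH}}]\label{thm:DH}
Suppose that all slopes of $U$ are at least $\alpha>0$. There is $c_U\in F^*$ such that $\epsilon(s,U\otimes W,\psi)=(\det W)(c_U)$ for every virtual representation $W$ of dimension $0$ whose slopes are less than $\alpha/2$.
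\end{thm}

Taking $W=\mu-1$ gives
\begin{equation}\label{eq:tametwist}
\gamma(U\otimes\mu;X)=\mu(c_U)\,\gamma(U;X)\qquad(U\text{ totally wild},\ \mu\text{ tame}).
\end{equation}

Let $W_F^1$ be the upper ramification subgroup of index $1$. The representations trivial on it are those with all slopes less than $1$.

\begin{thm}[{Deligne \cite[3.5--3.7]{Del}}]\label{thm:Del}
For each $u\in\ff^*$ there is an automorphism $a_u$ of $W_F/W_F^1$ that preserves the ramification filtration and induces $x\mapsto xu^{v(x)}$ on the abelianization $F^*/(1+\pp)$. It satisfies $\gamma(V\circ a_u;X)=\gamma(V;X)$ for all representations $V$ of $W_F/W_F^1$.
\end{thm}

This is Deligne's theorem for the automorphism of the truncation $(\oo/\pp,\pp/\pp^2,0)$ that is the identity on $\oo/\pp$ and multiplication by $u$ on $\pp/\pp^2$. His comparison of epsilon factors requires the additive characters to match on $\oo/\pp$, so the same $\psi$ serves on both sides. For $F=\ff((\varpi))$, $a_u$ comes from the field automorphism $\varpi\mapsto u\varpi$.

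\subsection{Simple supercuspidal representations}

Call a representation of $W_F$ \emph{simple} if it is irreducible, of dimension at least $2$, and of Swan conductor $1$. These are exactly the parameters of simple supercuspidal representations \cite{BH14}. We use the data $(t,\zeta)$ of Knightly and Li \cite{KL}, normalized as in \cite[Section 2.3]{YZ}. If $\sigma$ is the corresponding parameter and $\mu$ is tame, then by \cite[Section 3]{AL} (see also \cite[2.2]{BH14}),
\begin{equation}\label{eq:standard}
\gamma(\sigma\otimes\mu;X)=\mu\big((-1)^{n-1}t^{-1}\varpi\big)\,\zeta\,q^{1/2}X.
\end{equation}
So these factors and $\det\sigma$ determine $\sigma$ among simple representations of dimension $n$.

\begin{lem}\label{lem:simple}
Let $\sigma$ be simple of dimension $n$.
\begin{enumerate}
\item The character $\det\sigma$ is tame, and $\sigma|_I$ is irreducible.
\item The restriction $\sigma|_P$ is multiplicity free. Its constituents are permuted transitively by $I$, and their number is the prime-to-$p$ part of $n$.
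\item If $n=2m$ and $(\wedge^2\sigma\otimes\mu)^I\neq0$, then $\mu^m\det\sigma$ is unramified.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Sw(\det\sigma)\le1/n$, and an $I$-stable subspace of dimension $a$ has Swan conductor $a/n$. Both numbers are integers, which gives (1).

Part (2) is Clifford theory: $G/G_1$ is cyclic of order prime to $p$, and the irreducible representations of $G_1$ have $p$-power dimension.

For (3), let $0\ne w\in\wedge^2\sigma$ transform under $I$ by $\mu^{-1}$. The image of $w\colon\sigma^\vee\to\sigma$ is $I$-stable, so $w$ is non-degenerate. Hence $w^{\wedge m}$ spans $\det\sigma$.
\end{proof}

\section{Computation of the Swan conductors}\label{sec:swan}

By \eqref{eq:shape}, a gamma factor determines a Swan conductor. In this section we find what the Swan conductors of exterior powers say about a representation.

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:ineq}
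If $\dim V=n\ge2$, then $\Sw(\wedge^2V)\ge\frac{n-2}{2n}\,e(V)$.
\end{lem}

\begin{proof}
Let $g\in G$ have eigenvalues $x_k+iy_k$ on $V$, and write $\tr g=x+iy$. Since $x_k^2+y_k^2=1$ and $\sum x_k^2\ge x^2/n$,
\[
2\operatorname{Re}\tr(\wedge^2g)=x^2-y^2+n-2\sum_kx_k^2\le n+\Big(1-\frac2n\Big)|\tr g|^2.
\]
Average over $G_i$ and subtract both sides from $n(n-1)$. This gives
\[
2\codim(\wedge^2V)^{G_i}\ge\Big(1-\frac2n\Big)\codim(V\otimes V^\vee)^{G_i},
\]
and the lemma follows from \eqref{eq:swan}.
\end{proof}

For earlier versions of the next formula, see \cite{AM,Mieda,HO}. The inequality above gives a short proof for every $p$.

\begin{lem}\label{lem:wedge}
If $\sigma$ is simple of dimension $n$, then $\Sw(\wedge^2\sigma)=\lfloor(n-1)/2\rfloor$. If $n$ is odd, then $\wedge^2\sigma$ is totally wild.
\end{lem}

\begin{proof}
The slopes of $\wedge^2\sigma$ are at most $1/n$. Together with Lemma \ref{lem:ineq} and \eqref{eq:e1}, this gives
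\[
\frac{n-3}2<\frac{(n-2)(n-1)}{2n}\le\Sw(\wedge^2\sigma)\le\frac{n-1}2 .
\]
Only one integer lies in this range. For odd $n$ the upper bound is attained, so every slope equals $1/n$.
\end{proof}

\begin{lem}\label{lem:tamepart}
Let $\rho$ be simple of dimension $2m$, and let $m'$ be the prime-to-$p$ part of $m$. Then $\Sw(\rho\otimes\rho)=2m-1$. Moreover, $(\wedge^2\rho)^P\cong\Ind_{W_K}^{W_F}\xi$, where $K/F$ is totally ramified of degree $m'$ and $\xi$ is a tame character.
\end{lem}

\begin{proof}
Let $G=\rho(I)$. We first check that $\Sw(\rho\otimes\rho)\le2m-1$. For odd $p$ this follows from \eqref{eq:adams} and Lemma \ref{lem:wedge}. For $p=2$, the last non-trivial $G_i$ is an elementary abelian $2$-group, so it fixes a non-zero vector of $\rho\otimes\rho$. Hence some slope of $\rho\otimes\rho$ is less than $1/(2m)$, and $\Sw(\rho\otimes\rho)<2m$.

By the Cauchy--Schwarz inequality, $\dim(\rho\otimes\rho)^{G_i}\le\dim(\rho\otimes\rho^\vee)^{G_i}$, with equality only if $\rho|_{G_i}$ is self-dual. So $\Sw(\rho\otimes\rho)\ge e(\rho)\ge2m-1$. Equality therefore holds throughout, and $\rho|_P$ is self-dual.

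If $p$ is odd, $\rho|_P$ has $2m'$ constituents. None is self-dual, because they are non-trivial and $G_1$ has odd order. They form $m'$ dual pairs, and each pair contributes one line to $(\wedge^2\rho)^P$.

If $p=2$, there are $m'$ constituents. Since $m'$ is odd, one of them, say $\rho_1$, is self-dual. We claim that it is symplectic. Let $H$ be its stabilizer in $G$. Then $\rho|_I$ is induced from an extension of $\rho_1$ to $H$, and this extension has Swan conductor $1$ over the tame extension of $F^{\mathrm{ur}}$ fixed by $H$. The extensions of $\rho_1$ to $H$ are tame twists of one another, and their number $[H:G_1]$ is odd. So one of them, $\tau$, is self-dual. Its dimension $2m/m'$ is even, so its Artin conductor $\dim\tau+1$ is odd. Its determinant is tame of order at most $2$, hence trivial. By Serre's theorem $\tau$ is not orthogonal, which proves the claim. Each of the $m'$ conjugates of $\rho_1$ now contributes one line to $(\wedge^2\rho)^P$.

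In both cases $(\wedge^2\rho)^P$ is the direct sum of $m'$ lines. They are permuted by $W_F$, and transitively by $I$. Take $W_K$ to be the stabilizer of one of them.
\end{proof}

\subsection{The exterior square}

\begin{thm}\label{thm:gap}
Let $V$ be a representation of $W_F$ of dimension $n\ge5$. Then $0<\Sw(\wedge^2V)<n/2$ if and only if $V\cong V_0\otimes\eta$, where $\eta^2=1$ and
\begin{enumerate}
\item $V_0$ is simple, or
\item $n$ is odd and $V_0=\rho\oplus\chi$, with $\rho$ simple and $\chi$ a tame character.
\end{enumerate}
In both cases $\Sw(\wedge^2V)=N$.
\end{thm}

\begin{proof}
In cases (1) and (2), Lemma \ref{lem:wedge} gives $\Sw(\wedge^2V)=N$. Conversely, suppose that $0<\Sw(\wedge^2V)\le N$. Lemma \ref{lem:ineq} gives $e(V)\le 2nN/(n-2)$. As $e(V)$ is an integer and $n\ge5$,
\begin{equation}\label{eq:ebound}
e(V)\le n\quad(n\text{ even}),\qquad e(V)\le n+1\quad(n\text{ odd}).
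\end{equation}
Write $V=V_0\otimes\lambda$, with the character $\lambda$ chosen to minimize $\Sw V_0$. Then $e(V_0)=e(V)$, so $\Sw V_0\le2$ by Theorem \ref{thm:BH}(1). Decompose $V_0=U\oplus T$, with $U$ totally wild of dimension $a$ and $T$ tame of dimension $b$. Then
\begin{equation}\label{eq:eU}
e(V)=e(U)+2b\Sw U.
\end{equation}

If $\Sw U=0$, then $\Sw(\wedge^2V)=\binom n2\Sw(\lambda^2)$, which contradicts the hypothesis.

Suppose that $\Sw U=2$. We claim that $e(U)\ge2a-4$, and that $e(U)\ge2a-2$ if $a$ is odd. For irreducible $U$ this is trivial when $a\le2$, and it follows from Theorem \ref{thm:BH}(3) when $a>2$. Otherwise $U=U_1\oplus U_2$, where the $U_i$ are irreducible of Swan conductor $1$ and of dimensions $a_1\le a_2$. We have
\[
e(U)=e(U_1)+e(U_2)+2\Sw(U_1\otimes U_2^\vee),\qquad e(U_1)+e(U_2)\ge a-2 .
\]
If $a_1=a_2$, Theorem \ref{thm:BH}(2) gives $e(U)\ge2a-4$. If $a_1<a_2$, then $\Sw(U_1\otimes U_2^\vee)=a_2$, so $e(U)>2a-2$. This proves the claim. For even $n$, \eqref{eq:eU} now gives $e(V)\ge2n-4>n$. For odd $n$, either $a$ is odd or $b\ge1$, so $e(V)\ge2n-2>n+1$. Both contradict \eqref{eq:ebound}.

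Hence $\Sw U=1$, and $U$ is irreducible. By \eqref{eq:e1} and \eqref{eq:eU} we have $e(V)\ge n-1+b$. So $b\le2$ and $a\ge3$. Thus $U$ is simple, and the slopes of $\wedge^2V_0$ are less than $1$. If $\lambda^2$ were not tame, we would get $\Sw(\wedge^2V)\ge\binom n2$. Therefore $\lambda^2$ is tame. Since $1+\pp$ is a direct factor of $F^*$, $\lambda$ is a tame character times a character $\eta$ with $\eta^2=1$. We absorb the tame character into $V_0$. Finally, Lemma \ref{lem:wedge} gives
\[
\Sw(\wedge^2V)=\Big\lfloor\frac{a-1}2\Big\rfloor+b=\Big\lfloor\frac{n-1+b}2\Big\rfloor .
\]
This is less than $n/2$ only if $b=0$, or $b=1$ and $n$ is odd.
\end{proof}

\subsection{The higher exterior powers}

Let $C_n\subset\mathbb C^*$ be the group of $n$-th roots of unity. A subset is \emph{vanishing} if its sum is zero. Let $Z_j$ be the number of vanishing $j$-element subsets of $C_n$. The group $C_n$ acts freely on the non-vanishing $j$-element subsets, and the number of orbits is
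\[
N_j=\frac1n\left(\binom nj-Z_j\right).
\]
We have $N_1=1$, $N_2=N$ and $N_j=N_{n-j}$.

\begin{lem}\label{lem:Nj}
Let $\sigma$ be simple of dimension $n$, and let $p>n^{\varphi(n)}$. Then $\Sw(\wedge^j\sigma)=N_j$ and $\dim(\wedge^j\sigma)^P=Z_j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:simple}(2), $\sigma$ is induced from a character $\theta$ of a totally and tamely ramified extension $E/F$ of degree $n$, and $\Sw\theta=1$. Let $L$ be obtained by adjoining the $n$-th roots of unity to $E$. Then $L/E$ is unramified and $L/F$ is Galois. The inertia group $\Delta$ of $L/F$ acts on $\pp_L/\pp_L^2$ through an isomorphism $g\mapsto w_g$ onto the $n$-th roots of unity in the residue field of $L$.

The character $\theta_L=\theta\circ\Nm_{L/E}$ restricts to a non-trivial character $\theta_0$ of $(1+\pp_L)/(1+\pp_L^2)\cong\pp_L/\pp_L^2$. The restriction of $\wedge^j\sigma$ to $W_L$ is the sum of the characters $\prod_{g\in S}\theta_L\circ g$, over the $j$-element subsets $S\subset\Delta$. On $1+\pp_L$, such a character is
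\[
1+x\mapsto\theta_0\Big(\sum_{g\in S}w_g\,x\Big).
\]
It is tame if $\sum_{g\in S} w_g=0$, and has Swan conductor $1$ otherwise.

A non-zero sum of distinct elements of $C_n$ has norm of absolute value at most $n^{\varphi(n)}$, so it stays non-zero modulo a prime above $p$. Thus exactly $Z_j$ of the characters are tame. Restriction to $W_L$ multiplies Swan conductors by $n$, and the lemma follows.
\end{proof}

The next lemma is a standard argument on vanishing sums of roots of unity; compare \cite{LL}.

\begin{lem}\label{lem:vanishing}
Let $r$ be a prime, and let $n=n_1n_2$, where $\gcd(n_1,n_2)=1$ and every prime factor of $n_2$ is at least $r$. Let $S\subset C_n$ be vanishing with $|S|\le r$. Then either $S$ is a coset of $C_r$, or $S$ meets every coset of $C_{n_1}$ in a vanishing set.
\end{lem}

\begin{proof}
We use induction on $n_2$, the case $n_2=1$ being trivial. Let $\ell^k>1$ be the exact power of a prime $\ell$ dividing $n_2$, and put $n'=n/\ell^k$. For $y\in C_{\ell^k}$, let $a_y$ be the sum of the set $S_y=y^{-1}S\cap C_{n'}$. Then $\sum a_yy=0$. The $\ell^k$-th cyclotomic polynomial is irreducible over $\mathbb Q(C_{n'})$, so $a_y$ is constant on cosets of $C_\ell$.

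If some $a_y\ne0$, then $\ell$ of the sets $S_y$ have the same non-zero sum. As $|S|\le r\le\ell$, they are equal singletons, $\ell=r$, and $S$ is a coset of $C_r$. Otherwise, apply the induction hypothesis to each $S_y$. If one of them is a coset of $C_r$, it accounts for all of $S$.
\end{proof}

By the same irreducibility, a vanishing subset of $C_{2^k}$ is stable under $x\mapsto-x$. Let $r_0$ be the least odd prime factor of $n$, with $r_0=\infty$ if there is none. Taking for $n_1$ the $2$-part of $n$, we obtain
\begin{equation}\label{eq:Z}
Z_j=0\ \text{ if $0<j<r_0$ and $n$ or $j$ is odd},\qquad Z_{r_0}=n/r_0\ \text{ if }r_0<\infty.
\end{equation}

\begin{thm}\label{thm:gcd}
Let $n\ge5$.
\begin{enumerate}
\item If $n$ is even, then $N_j$ is odd for some odd $j$ with $3\le j\le m$.
\item $\gcd(N_2,\dots,N_m)$ is $2$ if $n$ is a Fermat prime, and $1$ otherwise.
\end{enumerate}
\end{thm}

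\begin{proof}
\emph{Part (1) for even $m$.} Put $f_n(x)=\sum_jN_jx^j$, and define $f_m$ in the same way from $C_m$. Since $[\mathbb Q(C_n):\mathbb Q(C_m)]=2$, a subset of $C_n$ is vanishing if and only if it meets both cosets of $C_m$ in vanishing sets. Hence $(1+x)^n-nf_n=((1+x)^m-mf_m)^2$, that is,
\[
f_n=(1+x)^mf_m-\tfrac m2f_m^2 .
\]
Modulo $2$, both $(1+x)^m$ and $f_m^2$ are polynomials in $x^2$. So the odd-degree part of $f_n$ is divisible by $(1+x)^m$ in $\mathbb F_2[x]$. If (1) failed, then by the symmetry $N_j=N_{n-j}$ this part would be $x+x^{n-1}=x(1+x^{m-1})^2$. As $m-1$ is odd, this polynomial has only a double root at $x=1$. This contradicts $m\ge4$.

\emph{Part (1) for odd $m$.} Call $S\subset C_n$ \emph{symmetric} if $S^{-1}=S$, $1\in S$ and $-1\notin S$. There are $\binom{m-1}i$ symmetric sets of size $2i+1$. Let $Y_i$ be the number of vanishing ones.

Inversion acts on the $N_{2i+1}$ orbits of non-vanishing sets of size $2i+1$. Each fixed orbit contains exactly one symmetric set. Indeed, if $S^{-1}=aS$, the involution $x\mapsto(ax)^{-1}$ of $S$ has a fixed point $x_0$, and $x_0^{-1}S$ is symmetric. If $S$ and $yS$ are both symmetric, then $y^2S=S$, so $y=\pm1$, and $y=-1$ is impossible. Therefore
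\begin{equation}\label{eq:parity}
N_{2i+1}\equiv\binom{m-1}i-Y_i\pmod2 .
\end{equation}

Call $S$ \emph{reduced} if $S\cap(-S)=\emptyset$. Let $v_k$ be the number of reduced vanishing symmetric sets of size $2k+1$. As $4\nmid n$, the set $C_n\setminus\{\pm1\}$ splits into $(m-1)/2$ quadruples $\{\pm x^{\pm1}\}$, and a reduced symmetric set of size $2k+1$ meets $k$ of them. Every symmetric set is uniquely the disjoint union of a reduced symmetric set and some quadruples. Hence
\begin{equation}\label{eq:Y}
\sum_iY_ix^i=\sum_kv_kx^k(1+x^2)^{\frac{m-1}2-k}\equiv\sum_kv_kx^k(1+x)^{m-1-2k}\pmod 2.
\end{equation}

Let $Q$ be the largest power of $2$ dividing $m-1$. Since $m\not\equiv1\pmod{2Q}$, there is a least prime $r\mid m$ with $r\not\equiv1\pmod{2Q}$. Put $h=(r-1)/2$, so that $Q\nmid h$. We claim that if $k\le h$ and $Q\nmid k$, then $v_k$ is odd exactly when $k=h$.

Let $n_1$ be the largest divisor of $n$ whose prime factors are all less than $r$. By Lemma \ref{lem:vanishing}, $v_k$ counts the set $C_r$ (when $k=h$), together with the family $\mathcal F$ of reduced symmetric sets of size $2k+1$ that meet every coset of $C_{n_1}$ in a vanishing set. Note that $C_r\notin\mathcal F$. Negating the elements outside $C_{n_1}$ is an involution of $\mathcal F$. Since the sets are reduced, its fixed points are the members contained in $C_{n_1}$.

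The Sylow $2$-subgroup of $\operatorname{Gal}(\mathbb Q(C_{n_1})/\mathbb Q)$ acts on these members. The orbit of a root of unity of order $l>2$ in $C_{n_1}$ has size equal to the $2$-part of $\varphi(l)$. This is divisible by $2Q$, because $l$ has a prime factor congruent to $1$ modulo $2Q$. An invariant member would therefore have size $2k+1\equiv1\pmod{2Q}$, contrary to $Q\nmid k$. So $|\mathcal F|$ is even, and the claim follows.

The terms of \eqref{eq:Y} with $Q\mid k$ are polynomials in $x^Q$ modulo $2$, so they do not contribute to $x^h$. Thus $Y_h$ is odd. Since $(1+x)^{m-1}$ is also a polynomial in $x^Q$ modulo $2$, $\binom{m-1}h$ is even. By \eqref{eq:parity}, $N_r$ is odd, and $3\le r\le m$.

\emph{Part (2).} Suppose that $n$ is not a Fermat prime, and let $\ell$ be a prime dividing $N_2=N$. By symmetry, it suffices to find $2\le j\le n-2$ with $\ell\nmid N_j$. By (1), we may assume that $n$ or $\ell$ is odd, so that $\ell\nmid n$. Write $2N=Qb$, where now $Q$ is a power of $\ell$ and $\ell\nmid b$. Then $Q\ge3$, $Q\ne r_0$, and
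\[
(1+x)^n\equiv(1+x)^{n-2N}(1+x^Q)^b\pmod\ell .
\]
So $\binom nj\equiv0$ for $3\le j<Q$, and $\binom nQ\equiv b$. By \eqref{eq:Z}, we get $nN_Q\equiv b$ if $Q<r_0$, and $nN_{r_0}\equiv-n/r_0$ if $r_0<Q$. Hence $\ell\nmid N_j$ for $j=\min(Q,r_0)$. This $j$ exceeds $n-2$ only if $Q=n-1$ and $r_0=n$, and then $n$ would be a Fermat prime.

If $n$ is a Fermat prime, then $N_2=m\ge2$ is a power of $2$, and $nN_j=\binom nj$ for $0<j<n$. We have $(1+x)^n\equiv(1+x)(1+2x^m+x^{2m})\pmod4$. So $N_2,\dots,N_m$ are even and $N_m\equiv2\pmod4$.
\end{proof}

\section{Local converse theorems for exterior power gamma factors}\label{sec:converse}

In this section $\sigma$ is the parameter of a simple supercuspidal representation $\pi$ of $\GL_n(F)$, $n\ge3$, with central character $\omega$ and data $(t,\zeta)$. The simple supercuspidal representations with central character $\omega$ are those with data $(ut,z\zeta)$, where
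\begin{equation}\label{eq:central}
u\in\ff^*,\qquad z^n\omega(u)=1.
\end{equation}
We denote their parameters by $\sigma_{u,z}$.

\begin{prop}\label{prop:transport}
Let $R=\wedge^j$ or $\Sym^j$, and put $M=\Sw(R\sigma)$.
\begin{enumerate}
\item If $\mu$ is tame, then $\gamma(R\sigma_{u,z}\otimes\mu;X)=\gamma(R\sigma\otimes\mu;z^j\mu(u)^{-1}X)$.
\item If $\gamma(R\sigma_{u,z}\otimes\mu;X)=\gamma(R\sigma\otimes\mu;X)$ for all unitary tame $\mu$, then $u^M=1$ and $z^{jM}=1$.
\item Conversely, if $u^M=1$ and $z^{jM}=1$, then this equality holds for every character $\mu$ with $(R\sigma\otimes\mu)^I=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For tame $\mu$ we have $\mu\circ a_u=\mu\nu_{\mu(u)}$, and $a_u$ fixes unramified characters. So if $V$ has slopes less than $1$, then $(V\circ a_u)\otimes\mu=(V\otimes\mu\nu_{\mu(u)}^{-1})\circ a_u$. Theorem \ref{thm:Del} gives
\begin{equation}\label{eq:transport}
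\gamma((V\circ a_u)\otimes\mu;X)=\gamma(V\otimes\mu;\mu(u)^{-1}X).
\end{equation}
The representation $(\sigma\circ a_u)\otimes\nu_z$ is simple, and by \eqref{eq:central} its determinant is $\omega$. By \eqref{eq:standard} and \eqref{eq:transport}, its tame twists have the same gamma factors as those of $\sigma_{u,z}$. So it is isomorphic to $\sigma_{u,z}$. Hence $R\sigma_{u,z}\cong(R\sigma\circ a_u)\otimes\nu_z^j$, and (1) follows from \eqref{eq:transport} with $V=R\sigma$.

For (2), compare the coefficients of $X^M$, using (1) and \eqref{eq:shape}. We get $z^{jM}=\mu(u^M)$ for all unitary tame $\mu$. Taking $\mu=1$ gives $z^{jM}=1$, and varying $\mu$ then gives $u^M=1$.

For tame $\mu$, (3) follows from (1), because $\gamma(R\sigma\otimes\mu;X)$ is a monomial of degree $M$. If $\mu$ is not tame, both twisted representations are totally wild, so their gamma factors are epsilon factors. The virtual representation $W=R\sigma_{u,z}-R\sigma$ has dimension $0$, trivial determinant, and slopes at most $1/n<1/2$. Apply Theorem \ref{thm:DH} with $U=\mu$.
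\end{proof}

The next proposition settles the case where $\pi'$ is simple supercuspidal, including $n=3,4$.

\begin{prop}\label{prop:simplecase}
If $\gamma(\wedge^2\sigma_{u,z}\otimes\mu;X)=\gamma(\wedge^2\sigma\otimes\mu;X)$ for all unitary tame $\mu$, then \eqref{eq:uz} holds. Conversely, \eqref{eq:uz} implies \eqref{eq:central} and this equality for all characters $\mu$.
\end{prop}

\begin{proof}
Condition \eqref{eq:uz} is equivalent to \eqref{eq:central} together with $u^N=1$ and $z^{2N}=1$. By Lemma \ref{lem:wedge} and Proposition \ref{prop:transport}, it only remains to prove the equality when \eqref{eq:uz} holds and $(\wedge^2\sigma\otimes\mu)^I\ne0$.

In that case $\mu$ is tame, and $n=2m$ by Lemma \ref{lem:wedge}. By Lemma \ref{lem:simple}(3), $\omega\mu^m$ is unramified. Since $u^{m-1}=1$,
\[
z^2\mu(u)^{-1}=(\omega\mu)(u)^{-1}=(\omega\mu^m)(u)^{-1}=1 .
\]
Now apply Proposition \ref{prop:transport}(1).
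\end{proof}

\begin{prop}\label{prop:induced}
Let $n=2m+1$, let $\rho$ be simple of dimension $2m$, and let $\chi$ be a tame character. If $\gamma(\wedge^2(\rho\oplus\chi)\otimes\mu;X)=\gamma(\wedge^2\sigma\otimes\mu;X)$ for all unitary tame $\mu$, then $d^2\ge q$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tamepart}, $\wedge^2(\rho\oplus\chi)=U\oplus\Ind_{W_K}^{W_F}\xi$, with $U$ totally wild. Both $U$ and $\wedge^2\sigma$ are totally wild of Swan conductor $m$, so their gamma factors are monomials of degree $m$.

Let $\mu$ run over the tame characters with $\mu(\varpi)=1$, viewed as characters of $\ff^*$. By \eqref{eq:tametwist} and the inductivity of gamma factors, there are $C\in\mathbb C^*$ and $y\in\ff^*$, independent of $s$ and $\mu$, such that
\[
\gamma\big(s,\xi\cdot(\mu\circ\Nm_{K/F}),\psi\circ\tr_{K/F}\big)=C\mu(y).
\]
The left side is thus constant in $s$. So the tame character in it is ramified, and its gamma factor is a normalized Gauss sum:
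\begin{equation}\label{eq:gauss}
q^{-1/2}\sum_{x\in\ff^*}\xi(x)^{-1}\mu(x^{m'})^{-1}\psi(m'x)=C\mu(y).
\end{equation}
In particular $|C|=1$. Multiplying by $\mu(y)^{-1}$ and averaging over $\mu$, we get
\[
C=q^{-1/2}\sum_{x^{m'}=y^{-1}}\xi(x)^{-1}\psi(m'x).
\]
This sum has at most $\gcd(m',q-1)=d$ terms, so $1\le dq^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A quadratic twist does not change the exterior square, so (3) implies (2) by Proposition \ref{prop:simplecase}. Clearly (2) implies (1).

Assume (1), and let $\sigma'$ be the parameter of $\pi'$. By \eqref{eq:shape} and Lemma \ref{lem:wedge}, $\Sw(\wedge^2\sigma')=N$. Hence $\sigma'=V_0\otimes\eta$ as in Theorem \ref{thm:gap}. If $p$ is odd, then $\eta$ is tame. If $n$ is odd, then $\eta=\eta^n=\omega(\det V_0)^{-1}$ is tame as well. In these two cases we absorb $\eta$ into $V_0$ and take $\eta=1$. In all cases we then have $\det V_0=\omega$ and $\wedge^2V_0\cong\wedge^2\sigma'$.

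Case (2) of Theorem \ref{thm:gap} requires $n$ to be odd. It is impossible if $\pi'$ is supercuspidal, and it is impossible if $d^2<q$, by Proposition \ref{prop:induced}. So $V_0$ is simple, that is, $V_0=\sigma_{u,z}$ for some $u,z$. Proposition \ref{prop:simplecase} gives \eqref{eq:uz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Suppose that the factors agree. Since $p$ is odd and $q>n^2>d^2$, Theorem \ref{thm:main} shows that $\pi'$ has parameter $\sigma_{u,z}$, where \eqref{eq:uz} holds. By Lemma \ref{lem:Nj} and Proposition \ref{prop:transport}(2),
\[
u^{N_j}=1,\qquad z^{jN_j}=1\qquad(2\le j\le m).
\]
If $n$ is not a Fermat prime, Theorem \ref{thm:gcd}(2) gives $u=1$. For odd $n$, \eqref{eq:uz} then gives $z=1$. For even $n$ it gives $z=\pm1$. Some $jN_j$ is odd by Theorem \ref{thm:gcd}(1), so again $z=1$.

If $n$ is a Fermat prime, we get $u=\pm1$ and $z=\omega(u)$. Conversely, take $u=-1$ and $z=\omega(-1)$. For $2\le j\le m$, $N_j$ is even, and $\wedge^j\sigma$ is totally wild because $Z_j=0$. Its slopes lie strictly between $0$ and $1$, so none of its twists has inertia invariants. Proposition \ref{prop:transport}(3) gives the equalities for all $\mu$.
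\end{proof}

\begin{prop}\label{prop:sym}
Let $n\ge5$, and assume that $p$ is odd or $n$ is even. Let $\pi'$ be irreducible generic with central character $\omega$. Suppose that $\pi$ and $\pi'$ have the same exterior square and symmetric square gamma factors for all unitary tame twists. Then $\pi'\cong\pi$ if $n$ is odd, and $\pi'\cong\pi\otimes(\eta\circ\det)$ with $\eta^2=1$ if $n$ is even.
\end{prop}

\begin{proof}
By Lemma \ref{lem:wedge}, together with \eqref{eq:adams} or Lemma \ref{lem:tamepart}, we have $\Sw(\Sym^2\sigma)=N+1$. Write $\sigma'=V_0\otimes\eta$ as in the proof of Theorem \ref{thm:main}.

If $n$ is odd, then $N+1=\frac1n\dim\Sym^2\sigma$. So all slopes of $\Sym^2\sigma$ equal $1/n$, and its twisted gamma factors are monomials. On the other hand, $\Sym^2(\rho\oplus\chi)$ contains $\chi^2$, so by \eqref{eq:shape} one of its unitary tame twists has a gamma factor that is not a monomial. This excludes case (2) of Theorem \ref{thm:gap}.

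Thus $V_0=\sigma_{u,z}$. Proposition \ref{prop:transport}(2) gives $u^N=u^{N+1}=1$, so $u=1$. Hence $V_0=\sigma\otimes\nu_z$, and $z^{n-2N}=1$ by Proposition \ref{prop:simplecase}.
\end{proof}

\begin{rem}\label{rem:JS}
For unitary tame $\mu$, Proposition \ref{prop:simplecase} also holds for the Jacquet--Shalika factors. Indeed, by \cite[Theorems 3.6 and 3.8]{YZ}, for fixed $\omega$ and $\mu$ such a factor is a rational function of $\zeta^2\mu(t)^{-1}X$ of order $N$ at zero. It is a monomial unless $n=2m$ and $\omega\mu^m$ is unramified. These are the only properties used for tame $\mu$. So Theorem \ref{thm:YZ} is the case $d=1$, and its conclusion fails whenever $n\ge3$ and $d>1$.
\end{rem}

\begin{rem}\label{rem:example}
The situation of Proposition \ref{prop:induced} does occur. Let $q=3$ and $n=5$. Choose $\rho$ simple of dimension $4$ with ramified determinant, and put $\chi=\omega(\det\rho)^{-1}$. Then $\xi$ is ramified by Lemma \ref{lem:simple}(3). Since $m'=q-1$, the Gauss sum on the left of \eqref{eq:gauss} does not depend on the tame character $\mu$.

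Next we compare $c_U$ with $c_{\wedge^2\sigma}$. If $\theta$ is a character of Swan conductor $1$ of a tame extension $E$, write $\theta(1+x)=\psi(\tr_{E/F}\beta x)$ for $x\in\pp_E$. By the usual formula for abelian epsilon factors, \eqref{eq:tametwist} holds for $\Ind\theta$ with the constant $\Nm_{E/F}(\beta)^{-1}$. Both $\sigma$ and $\rho$ have this form, and we can choose their elements $\beta,\beta'$ so that $\beta^5=b$ and $\beta'^4=b'$, with $b,b'\in\{\pm\varpi^{-1}\}$. As in Lemma \ref{lem:Nj}, $\wedge^2\sigma$ and $U$ are sums of such induced representations. The conjugates of their elements are the non-zero sums of two distinct roots of $x^5-b$ and of $x(x^4-b')$, respectively. The products of these sums are $-b^2$ and $-4b'^2$, which agree modulo $1+\pp$.

Therefore the ratio $\gamma(\wedge^2(\rho\oplus\chi)\otimes\mu;X)/\gamma(\wedge^2\sigma\otimes\mu;X)$ is a constant independent of $X$ and of the tame character $\mu$. Replacing $(\rho,\chi)$ by $(\rho\otimes\nu_z,\chi\nu_z^{-4})$ preserves the determinant and multiplies this constant by $z^{-1}$, so it can be made $1$. The resulting generic representation satisfies condition (1) of Theorem \ref{thm:main} and is not supercuspidal.
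\end{rem}

\begin{thebibliography}{AHL26}

\bibitem[AHL26]{AHL} M. Adrian, M. Horzepa and D. C. Luo, \emph{Local converse theorems for $k$-middle supercuspidal representations of $p$-adic $\GL(kn)$}, arXiv:2610.24918.

\bibitem[AL16]{AL} M. Adrian and B. Liu, \emph{Some results on simple supercuspidal representations of $\GL_n(F)$}, J. Number Theory \textbf{160} (2016).

\bibitem[AM16]{AM} U. K. Anandavardhanan and A. K. Mondal, \emph{On the conductor of certain local $L$-functions}, J. Ramanujan Math. Soc. \textbf{31} (2016).

\bibitem[AS25]{AS} M. Adrian and S. Stevens, \emph{On sharpness in local converse theorems for classical groups and $G_2$}, arXiv:2509.22390.

\bibitem[BH14]{BH14} C. J. Bushnell and G. Henniart, \emph{Langlands parameters for epipelagic representations of $\GL_n$}, Math. Ann. \textbf{358} (2014).

\bibitem[BH17]{BH17} C. J. Bushnell and G. Henniart, \emph{Strong exponent bounds for the local Rankin--Selberg convolution}, Bull. Iranian Math. Soc. \textbf{43} (2017); numbering as in arXiv:1603.01152.

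\bibitem[Cha19]{Chai} J. Chai, \emph{Bessel functions and local converse conjecture of Jacquet}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[CST17]{CST} J. W. Cogdell, F. Shahidi and T.-L. Tsai, \emph{Local Langlands correspondence for $\GL_n$ and the exterior and symmetric square $\varepsilon$-factors}, Duke Math. J. \textbf{166} (2017).

\bibitem[Del84]{Del} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984.

\bibitem[DH81]{DH} P. Deligne and G. Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. \textbf{64} (1981).

\bibitem[GL15]{GL} R. Ganapathy and L. Lomel\'i, \emph{On twisted exterior and symmetric square $\gamma$-factors}, Ann. Inst. Fourier \textbf{65} (2015).

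\bibitem[GR10]{GR} B. H. Gross and M. Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010).

\bibitem[HO23]{HO} G. Henniart and M. Oi, \emph{On Swan exponents of symmetric and exterior square Galois representations}, arXiv:2307.15248.

\bibitem[JL18]{JL} H. Jacquet and B. Liu, \emph{On the local converse theorem for $p$-adic $\GL_n$}, Amer. J. Math. \textbf{140} (2018).

\bibitem[KL15]{KL} A. Knightly and C. Li, \emph{Simple supercuspidal representations of $\GL(n)$}, Taiwanese J. Math. \textbf{19} (2015).

\bibitem[LL00]{LL} T. Y. Lam and K. H. Leung, \emph{On vanishing sums of roots of unity}, J. Algebra \textbf{224} (2000).

\bibitem[LS25]{LS} D. C. Luo and S. Stevens, \emph{On the local converse theorem for depth $\frac1N$ supercuspidal representations of $\GL(2N,F)$}, arXiv:2505.22357.

\bibitem[Mie19]{Mieda} Y. Mieda, \emph{On the formal degree conjecture for simple supercuspidal representations}, arXiv:1908.11185.

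\bibitem[Rag26]{Rag} R. Raghunathan, \emph{On the exterior square $\varepsilon$-factors of $\GL_n$}, arXiv:2607.04908.

\bibitem[Ser71]{Serre} J.-P. Serre, \emph{Conducteurs d'Artin des caract\`eres r\'eels}, Invent. Math. \textbf{14} (1971).

\bibitem[YZ19]{YZ} R. Ye and E. Zelingher, \emph{Exterior square gamma factors for cuspidal representations of $\GL_n$: simple supercuspidal representations}, arXiv:1908.10482.

\end{thebibliography}

\end{document}
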